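\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Discrete uniformization of polyhedral surfaces\\ by areas of Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the discrete uniformization theorem of Gu, Luo, Sun and Wu, including the exponential convergence of the discrete Yamabe flow with surgery. The cone angles of a polyhedral metric are shown to be the areas of the Voronoi cells of the cusps in the associated hyperbolic surface. Prescribing the curvature then amounts to dividing one fixed surface into cells of given areas, which can be done without reference to triangulations.
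\end{abstract}

\section{Introduction}

\subsection{Statement of results}

The classical uniformization theorem finds a metric of constant curvature in each conformal class of Riemannian metrics on a surface. Gu, Luo, Sun and Wu \cite{glsw} proved a polyhedral counterpart in which the curvature can be prescribed freely. This paper gives a simpler proof of their theorem.

Let $S$ be a closed connected surface and $V\subset S$ a finite non-empty set. A \emph{PL metric} on $(S,V)$ is a flat metric with cone singularities, all lying in $V$. Its \emph{discrete curvature} at $v\in V$ is $2\pi$ minus the cone angle there. A triangulation by Euclidean triangles with vertex set $V$ is \emph{Delaunay} if, at every edge, the two angles $\alpha,\alpha'$ facing the edge satisfy $\alpha+\alpha'\le\pi$.

\begin{definition}[\cite{glsw}]\label{dc}
PL metrics $d$ and $d'$ on $(S,V)$ are \emph{discrete conformal} if they are joined by a chain of PL metrics $d=d_1,\dots,d_m=d'$, with triangulations $\T_1,\dots,\T_m$, such that:

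(a) $\T_i$ is a Delaunay triangulation of $d_i$;

(b) when $\T_i=\T_{i+1}$, there is $w\in\R^V$ such that the lengths of every edge $vv'$ of $\T_i$ satisfy
\begin{equation}\label{scale}
l_{d_{i+1}}(vv')=e^{w_v+w_{v'}}\,l_{d_i}(vv');
\end{equation}

(c) when $\T_i\ne\T_{i+1}$, some isometry from $d_i$ to $d_{i+1}$ is homotopic to the identity in $(S,V)$.
\end{definition}

The scaling rule (\ref{scale}) goes back to Ro\v{c}ek--Williams \cite{rw} and Luo \cite{luo}. In \S4 the discrete conformal class of $d$ is written as a family $d(u)$, $u\in\R^V$. As $u$ moves, the edge lengths change by (\ref{scale}), with $w$ the increment of $u$, for as long as the triangulation remains Delaunay. The triangulation is then exchanged for another Delaunay triangulation; this is a \emph{surgery}. If $K(u)$ is the curvature of $d(u)$, the \emph{discrete Yamabe flow with surgery} with target $K^*$ is
\begin{equation}\label{flow}
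\frac{du}{dt}=K^*-K(u),\qquad u(0)=0 .
\end{equation}
(In \cite{glsw} the variables are logarithms of horocycle lengths, which equal $-2u_v$ up to additive constants. This changes the sign in the equation and the unit of time.)

\begin{theorem}[Gu--Luo--Sun--Wu]\label{main}
Let $d$ be a PL metric on $(S,V)$, and let $K^*:V\to(-\infty,2\pi)$ satisfy $\sum_v K^*_v=2\pi\chi(S)$. Then some PL metric $d'$ discrete conformal to $d$ has curvature $K^*$, and $d'$ is unique up to scaling. The flow (\ref{flow}) has a unique solution for $t\ge0$, and $d(u(t))$ converges exponentially fast to such a metric $d'$.
\end{theorem}

The proof in \cite{glsw} matches the cell decompositions of two Teichm\"uller spaces and shows that the resulting map is $C^1$ across the walls. Uniqueness and convergence come from the Hessian computation of \cite{luo}. Existence comes from invariance of domain, Akiyoshi's finiteness theorem \cite{ak} and a study of degenerating triangles. Springborn \cite{sp} gave a variational proof, and Bobenko--Lutz \cite{bl} extended the theorem to decorated metrics. Both use a functional built from volumes of hyperbolic tetrahedra over a varying Delaunay triangulation, and must control its regularity and its behavior at infinity. The case of flat tori is equivalent to a theorem of Fillastre \cite{fi}. For non-compact surfaces, see \cite{llrz}.

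Like these proofs, ours uses the cusped hyperbolic surface attached to $d$ by Bobenko--Pinkall--Springborn \cite{bps}, on which $u$ selects a horocycle at each cusp. It departs from them through the identity
\begin{equation}\label{key}
\text{cone angle of $d(u)$ at $v$}\;=\;\text{hyperbolic area of the Voronoi cell of the cusp $v$}.
\end{equation}
By (\ref{key}), the vector of cone angles is the gradient of
\[
W(u)=\int\min_{v\in V}\,(b_v+u_v)\,dA,
\]
where the surface and the functions $b_v$ do not depend on $u$. Existence follows from a one-line upper bound for $W$. Uniqueness and exponential convergence both follow from one estimate of the area that changes cells when $u$ changes. We never differentiate an angle. We use no Teichm\"uller space, Ptolemy relation or hyperbolic volume, and we do not need Akiyoshi's theorem.

Much of the supporting material is known. The decomposition in \S3 is that of Epstein--Penner \cite{ep,pe}. The description of the conformal class in \S4 is due to \cite{glsw}, and its formulation in Minkowski space to Nie \cite{nie}; see also \cite{br}. We give direct proofs of all that we need from these papers. The function $W$ is the standard dual functional of semi-discrete optimal transport, as in Aurenhammer--Hoffmann--Aronov \cite{aha} and Gu--Luo--Sun--Yau \cite{glsy}. Identity (\ref{key}) is the analogue, for vertices on the light cone, of the relation between the curvature of a convex polyhedron and its Gauss image. It turns Theorem \ref{main} into a version of Alexandrov's problem on polyhedra with vertices on given rays \cite{al}. Oliker \cite{ol} treated that problem by optimal transport, and Iskhakov \cite{is} and Bertrand \cite{be} solved its cocompact version in Minkowski space. The contribution of this paper is the use of (\ref{key}) to prove Theorem \ref{main}. We know of no earlier proof along these lines.

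\subsection{Notations and conventions}

Put $\Sigma=S-V$ and $n=|V|$. The surface need not be orientable. Triangulations have vertex set $V$ and may have loops, multiple edges and self-glued triangles. We write $d\cong d'$ if there is an isometry homotopic to the identity in $(S,V)$. As in \cite{glsw}, such metrics are identified in Theorem \ref{main}. On $\R^V$ we use the standard product $a\cdot a'$ and norm $|a|$.

Apart from plane geometry and basic analysis, two standard facts are used without proof.
\begin{itemize}
\item Every PL metric has a Delaunay triangulation \cite{bs}.
\item A surface glued from finitely many ideal hyperbolic triangles is complete if the horocycles around each vertex close up. It is then the union of a compact set and disjoint embedded horoball neighborhoods of its cusps \cite{th}.
\end{itemize}

\section{PL metrics and Delaunay conditions}

Call an edge of a Delaunay triangulation \emph{strict} if $\alpha+\alpha'<\pi$. The next lemma is the uniqueness of the Delaunay tessellation \cite{bs}. Its proof is the usual lifting argument; compare \cite{bi}.

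\begin{lemma}\label{strict}
If $\T$ and $\T'$ are Delaunay triangulations of the same PL metric, then every strict edge of $\T$ is an edge of $\T'$.
\end{lemma}

\begin{proof}
On a triangle $\tau$ of $\T$ with circumcenter $c_\tau$ and circumradius $r_\tau$, put $g(z)=r_\tau^2-|z-c_\tau|^2$. On a side of length $l$ with arc length parameter $s$ this equals $s(l-s)$, so $g$ is continuous on $S$. Define $g'$ from $\T'$ in the same way.

Unfold the two triangles $\tau,\tau'$ of $\T$ at an edge of length $l$, and let $\nu$ be its unit normal pointing into $\tau$. On passing from $\tau'$ to $\tau$, the gradient of $g$ jumps by
\[
2(c_\tau-c_{\tau'})=l(\cot\alpha+\cot\alpha')\,\nu .
\]
The coefficient of $\nu$ is non-negative, and is positive if the edge is strict. Along an edge $e'$ of $\T'$ the quadratic terms of $g$ and $g'$ cancel, so $g-g'$ is piecewise linear, convex and zero at both ends. Hence $g\le g'$ on $e'$, and $g<g'$ in the interior of $e'$ if $e'$ crosses a strict edge of $\T$. By symmetry, $g'\le g$ on the edges of $\T$.

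A strict edge of $\T$ that is not in $\T'$ would cross some edge $e'$, and at the crossing we would have $g<g'\le g$.
\end{proof}

\section{Decorated hyperbolic surfaces}

\subsection{Decorations}

Give $\R^3$ the form $\ip xy=x_0y_0-x_1y_1-x_2y_2$, and let
\[
\HH=\{x:\ip xx=1,\ x_0>0\},\qquad L=\{p:\ip pp=0,\ p_0>0\}.
\]
A vector $p\in L$ determines an ideal point of $\HH$. The function $\ln\ip xp$ of $x\in\HH$ is the signed distance to a horocycle centered at that point. The segment between non-proportional vectors $p,q\in L$ is spacelike, of length
\[
|pq|=\sqrt{2\ip pq}.
\]

Suppose $\Sigma=\HH/\Gamma$ is a complete hyperbolic surface of finite area. A \emph{decoration} is a $\Gamma$-invariant set $P\subset L$ with exactly one vector for each parabolic fixed point. Each $p\in P$ lies over a cusp $v\in V$. An \emph{ideal triangulation} is a triangulation whose edges are hyperbolic geodesics between cusps. The \emph{$P$-length} of an edge is $|pq|$, where $p,q\in P$ are the ends of a lift.

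\begin{lemma}[\cite{pe,bps}]\label{lift}
Let $\T_0$ be a triangulation of a PL metric $d$ by Euclidean triangles. There are a complete hyperbolic metric of finite area on $\Sigma$ and a decoration $P$ for which $\T_0$ is an ideal triangulation whose $P$-lengths are its lengths in $d$.
\end{lemma}

\begin{proof}
A triangle of circumradius $\rho$ can be placed isometrically in the plane $x_0=\rho$ with its vertices on $L$. Radial projection to $\HH$ makes it an ideal triangle, with horocycles $\ip xp=c$ at each vertex $p$. Two pairs of vectors in $L$ with the same length differ by a Lorentz transformation. Hence the gluing maps of $d$ are hyperbolic isometries, and they match these horocycles for every $c$. So the horocycles close up, the metric is complete, and the vertex vectors develop to a decoration.
\end{proof}

\subsection{Voronoi cells and the dual PL metric}

Fix a decoration $P$. For small $c>0$ the horoballs $\{x:\ip xp\le c\}$, $p\in P$, are the lifts of disjoint embedded cusp neighborhoods. They are therefore disjoint and locally finite, and their complement is relatively compact modulo $\Gamma$. Increasing $c$ thickens all of them by the same distance, so they are locally finite for every $c$. It follows that
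\[
f(x)=\min_{p\in P}\ip xp,\qquad x\in\HH,
\]
is locally a minimum of finitely many terms, and is bounded above. Say that $p$ is \emph{nearest} to $x$ if it attains this minimum. The \emph{Voronoi cell} $R_p$ is the set of points to which $p$ is nearest. For $p$ over $v$, let $R_v$ be the image of $R_p$ in $\Sigma$.

The cell $R_p$ is an intersection of half-planes. In the upper half-plane model with $p$ at infinity, it is the region above a family of semicircles. It is invariant under the stabilizer of $p$ in $\Gamma$, which is generated by a horizontal translation. Since $\ip xp$ is inversely proportional to the height of $x$ and $f$ is bounded, the height has a positive lower bound on $R_p$. So $\partial R_p$ is a periodic graph made of finitely many compact geodesic segments $R_p\cap R_q$ per period. These are the \emph{Voronoi edges}. Their ends, the \emph{Voronoi vertices}, are the points with at least three nearest vectors. There are finitely many of them modulo $\Gamma$.

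Move a Voronoi vertex $x$ to $(1,0,0)$. Its nearest vectors become
\[
p_i=f(x)\,(1,\cos\omega_i,\sin\omega_i),\qquad \omega_1<\dots<\omega_k<\omega_{k+1}=\omega_1+2\pi .
\]
They span a Euclidean polygon $Q_x$ inscribed in a circle, which projects radially to an ideal polygon $C_x\subset\HH$. Near $x$, the cell $R_{p_i}$ is the sector of those directions to which $\omega_i$ is the closest of $\omega_1,\dots,\omega_k$. So the Voronoi edges at $x$ correspond to the sides $p_ip_{i+1}$ of $Q_x$, and they leave $x$ in the directions $(\omega_i+\omega_{i+1})/2$. The inscribed angle theorem now gives:
\begin{itemize}
\item[($*$)] The hyperbolic angle at $x$ between the edge $R_{p_i}\cap R_{p_{i+1}}$ and the ray toward $p_i$ (or $p_{i+1}$) equals the Euclidean angle facing $p_ip_{i+1}$ in any triangulation of $Q_x$ by diagonals. Both are $(\omega_{i+1}-\omega_i)/2$.
\end{itemize}

\begin{lemma}[\cite{ep}]\label{tile}
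The polygons $C_x$ tile $\HH$ side to side.
\end{lemma}

\begin{proof}
The linear function $\phi_x=\ip x\cdot/f(x)$ is at least $1$ on $P$ and equals $1$ on $Q_x$. For $x\ne y$, the non-zero linear function $\phi_x-\phi_y$ is thus $\le0$ on $C_x$ and $\ge0$ on $C_y$. So the polygons have disjoint interiors. Each side of $C_x$ is also a side of $C_y$, where $y$ is the other end of the corresponding Voronoi edge. So the union of the polygons is open. It is also closed, because there are finitely many polygons modulo $\Gamma$, and each has its vertices at cusps and hence maps properly to $\Sigma$. The union is therefore $\HH$.
\end{proof}

The tiling descends to a cell decomposition $\CC(P)$ of $(S,V)$. Give each $C_x$ the Euclidean metric of $Q_x$. Neighboring polygons $Q_x$ share a side in $\R^3$, so this defines a PL metric $d_P$ on $(S,V)$.

An ideal triangulation \emph{refines} $\CC(P)$ if each of its triangles lies in a cell, that is, if it is obtained from $\CC(P)$ by adding diagonals. Its triangles are then Euclidean in $d_P$, and its lengths in $d_P$ are its $P$-lengths.

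\subsection{Cone angles are areas}

\begin{theorem}\label{areas}
(a) The Delaunay triangulations of $d_P$ are exactly the ideal triangulations refining $\CC(P)$.

(b) The cone angle of $d_P$ at $v$ is the hyperbolic area of $R_v$.
\end{theorem}

\begin{proof}
Let $\T$ refine $\CC(P)$, and let $\alpha_e,\alpha'_e$ be the Euclidean angles facing an edge $e$ of $\T$. If $e$ is an added diagonal, its two triangles have the same circumcircle, so $\alpha_e+\alpha_e'=\pi$. Otherwise a lift $pq$ of $e$ corresponds to a Voronoi edge $xy=R_p\cap R_q$. By ($*$), the hyperbolic triangle $pxy$ with ideal vertex $p$ has angles $0,\alpha_e,\alpha_e'$. Hence
\begin{equation}\label{tri}
\pi-\alpha_e-\alpha_e'=\area(pxy)>0 .
\end{equation}
So $\T$ is Delaunay, and its strict edges are the edges of $\CC(P)$. By Lemma \ref{strict}, every Delaunay triangulation of $d_P$ contains these edges. Its other edges are then diagonals of the polygons $Q_x$, which project to hyperbolic geodesics. This proves (a).

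The triangles $pxy$ tile $R_p$. Modulo the stabilizer of $p$, there is one for each end at $v$ of an edge of $\CC(P)$. Only this stabilizer identifies interior points of $R_p$. Since added diagonals contribute zero, (\ref{tri}) gives
\[
\area(R_v)=\sum(\pi-\alpha_e-\alpha_e'),
\]
summed over all ends at $v$ of edges of $\T$. There are as many such ends as there are corners at $v$. So we can regroup the sum by corners, each contributing $\pi$ minus the other two angles of its triangle. That is the angle of the corner itself, which proves (b).
\end{proof}

\subsection{Recognizing the decomposition}

The next lemma is Penner's convexity criterion \cite{pe}, in the Euclidean form found in \cite{glsw}.

\begin{lemma}\label{recog}
Let $\T$ be an ideal triangulation. Suppose its $P$-lengths satisfy the strict triangle inequalities, and the Euclidean triangles with these lengths satisfy $\alpha+\alpha'\le\pi$ at every edge. Then $\T$ refines $\CC(P)$.
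\end{lemma}

\begin{proof}
For a triangle $\tau=pqr$ of the lift of $\T$, let $\phi_\tau$ be the linear function equal to $1$ at $p,q,r$. Let $\tau'$ be the triangle across $pq$. Let $\nu$ be the vector orthogonal to $p$ and $q$, on the side of $r$, with $\ip\nu\nu=-1$. Put $l=|pq|$, $l_1=|pr|$ and $l_2=|qr|$. Taking products with $p$ and $q$, and using $\ip rr=0$, we find
\[
r=\frac{l_2^2}{l^2}\,p+\frac{l_1^2}{l^2}\,q+\frac{l_1l_2}{l}\,\nu,
\qquad\text{so}\qquad
\phi_\tau(\nu)=\frac{l^2-l_1^2-l_2^2}{l\,l_1l_2}=-\frac{2\cos\alpha}{l}.
\]
In the same way $\phi_{\tau'}(\nu)=2\cos\alpha'/l$. Thus $\phi_{\tau'}-\phi_\tau$ vanishes at $p$ and $q$, and equals $2(\cos\alpha+\cos\alpha')/l\ge0$ at $\nu$. In other words, $\phi_{\tau'}\le\phi_\tau$ on the closed half-space that is bounded by the span of $p,q$ and contains $\tau'$.

Given $s\in P$, follow the path in the dual tree of the lifted triangulation from $\tau$ to a triangle with vertex $s$. Each step enters a closed half-space containing $s$, so the value at $s$ of the current linear function never increases. Its final value is $1$. Hence $\phi_\tau\ge1$ on $P$.

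By the triangle inequalities, $p,q,r$ have the same products as three vectors of $L$ in a plane $x_0=\rho$, so a Lorentz transformation takes them there. Hence $\phi_\tau=\ip x\cdot/\rho$ for some $x\in\HH$. Since $\phi_\tau\ge1$ on $P$, the vectors $p,q,r$ are nearest to $x$, and so $\tau\subset C_x$.
\end{proof}

\section{Discrete conformal classes and decorations}

Let $d$ be a PL metric with a Delaunay triangulation $\T_0$. From now on, fix the hyperbolic metric on $\Sigma$ and the decoration $P$ given by Lemma \ref{lift}. For $u\in\R^V$, let $P_u$ be the decoration obtained by multiplying the vectors over each $v$ by $e^{2u_v}$. This multiplies the length of any edge $vv'$ by $e^{u_v+u_{v'}}$, as in (\ref{scale}). Write $d(u)$, $\CC(u)$ and $R_v(u)$ for the PL metric, the decomposition and the Voronoi cells of $P_u$. Adding a constant $k$ to all $u_v$ scales $d(u)$ by $e^{2k}$.

\begin{lemma}\label{near}
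If $u'$ is close enough to $u$, then every triangulation refining $\CC(u')$ refines $\CC(u)$.
\end{lemma}

\begin{proof}
Otherwise there are $u^{(m)}\to u$ and Voronoi vertices $x_m$ for $u^{(m)}$ whose ideal polygons lie in no ideal polygon for $u$. Since the $u^{(m)}$ are bounded, the $x_m$ project outside fixed small neighborhoods of the cusps. After applying elements of $\Gamma$ and passing to a subsequence, we have $x_m\to x\in\HH$. By local finiteness of the horoballs, we may also assume that the ideal points nearest to $x_m$ for $u^{(m)}$ are the same for all $m$. By continuity they are nearest to $x$ for $u$. So $x$ is a Voronoi vertex for $u$ whose polygon contains that of $x_m$, a contradiction.
\end{proof}

\begin{theorem}\label{class}
Up to $\cong$, the PL metrics discrete conformal to $d$ are exactly the metrics $d(u)$, $u\in\R^V$.
\end{theorem}

\begin{proof}
By Lemma \ref{recog}, $\T_0$ refines $\CC(0)$, so $d(0)\cong d$. For $u'$ near $u$, Lemma \ref{near} and Theorem \ref{areas}(a) give a common Delaunay triangulation of $d(u)$ and $d(u')$. Its lengths satisfy (\ref{scale}) with $w=u'-u$. So the discrete conformal class of $d(u)$ is locally constant on $\R^V$, and hence constant.

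Conversely, take a chain as in Definition \ref{dc} and suppose that $d_i\cong d(u)$. In case (c), also $d_{i+1}\cong d(u)$. In case (b), the isometry carries $\T_i$ to a Delaunay triangulation $\T$ of $d(u)$. By Theorem \ref{areas}(a), $\T$ is an ideal triangulation whose $P_u$-lengths are the lengths of $\T_i$ in $d_i$. Its $P_{u+w}$-lengths are then the lengths of $\T_i$ in $d_{i+1}$, where $\T_i$ is Delaunay. By Lemma \ref{recog}, $\T$ refines $\CC(u+w)$. So $d_{i+1}$ and $d(u+w)$ are glued from the same triangles, and $d_{i+1}\cong d(u+w)$. Induction on $i$ completes the proof.
\end{proof}

\section{A proof of the main theorem}

For $v\in V$, the formula
\[
b_v(x)=\tfrac12\ln\min\{\ip xp: p\in P\text{ lies over }v\}
\]
defines a function on $\Sigma$. Up to an additive constant, it is half the signed distance to a small horocycle around $v$. It is Lipschitz, and it tends to $-\infty$ in the cusp $v$ and to $+\infty$ in the other cusps. It is integrable, since area decays exponentially in a cusp. By definition,
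\[
R_v(u)=\{x\in\Sigma:\ b_v(x)+u_v\le b_{v'}(x)+u_{v'}\text{ for all }v'\in V\}.
\]
These cells overlap only along Voronoi edges. So almost every $x$ lies in just one of them, and we denote its index by $\iota_u(x)\in V$. By Theorem \ref{areas}(b), the curvature of $d(u)$ is
\begin{equation}\label{curv}
K_v(u)=2\pi-\area(R_v(u)).
\end{equation}

Let $Z=\{u\in\R^V:\sum_v u_v=0\}$. By Theorem \ref{class}, existence and uniqueness in Theorem \ref{main} will follow once $K(u)=K^*$ is shown to have exactly one solution in $Z$.

\subsection{The curvature map is onto}

Define
\[
W(u)=\int_\Sigma\min_{v\in V}\,(b_v+u_v)\,dA .
\]
The integrand is $1$-Lipschitz in $u$. For fixed $u$ and almost every $x$, we have $\iota_{u'}(x)=\iota_u(x)$ for all $u'$ near $u$. Dominated convergence shows that $K$ is continuous and that
\[
\frac{\partial W}{\partial u_v}=\area(R_v(u))=2\pi-K_v(u).
\]

Put $\theta_v=2\pi-K_v^*>0$ and $G(u)=W(u)-\theta\cdot u$. By (\ref{curv}) and the Gauss--Bonnet formula $\sum_vK_v(u)=2\pi\chi(S)$, we have $\sum_v\theta_v=\area(\Sigma)$. So $G$ is unchanged when a constant is added to all $u_v$. On the closed set where $\min_vu_v=0$,
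\[
G(u)\le\max_v\int_\Sigma b_v\,dA-\bigl(\min_v\theta_v\bigr)\bigl(\max_vu_v\bigr),
\]
and the right side tends to $-\infty$ as $|u|\to\infty$. Hence $G$ attains its maximum over $\R^V$ at a point $u^*$, which we may take in $Z$. Its gradient $K^*-K(u^*)$ vanishes there. Thus $d'=d(u^*)$ has curvature $K^*$.

\subsection{Injectivity of the curvature map}

The next lemma is a quantitative form of Alexandrov's comparison argument \cite{al}. For related estimates in optimal transport, see \cite{kmt}.

\begin{lemma}\label{mono}
For each $u\in\R^V$ there is $c>0$ such that, for all $a\in Z$,
\[
\bigl(K(u+a)-K(u)\bigr)\cdot a\ \ge\ c\,|a|\min(|a|,1).
\]
\end{lemma}

\begin{proof}
By (\ref{curv}), the left side equals
\begin{equation}\label{int}
\int_\Sigma\bigl(a_{\iota_u(x)}-a_{\iota_{u+a}(x)}\bigr)\,dA(x).
\end{equation}
The integrand is non-negative. Indeed, if $v=\iota_u(x)$ and $v'=\iota_{u+a}(x)$, then at $x$
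\[
b_v+u_v\le b_{v'}+u_{v'}\qquad\text{and}\qquad b_{v'}+u_{v'}+a_{v'}\le b_v+u_v+a_v,
\]
and adding these gives $a_{v'}\le a_v$.

Assume $a\ne0$. Since $\sum_va_v=0$, we have $\max a-\min a\ge|a|/n$. Cutting at the largest gap between the values of $a$, we split $V$ into non-empty sets $I$ and $J$ with
\[
\delta:=\min_Ia-\max_Ja\ \ge\ |a|/n^2 .
\]
Put
\[
h=\min_{v\in J}\,(b_v+u_v)-\min_{v\in I}\,(b_v+u_v).
\]
Where $0<h<\delta$, we have $\iota_u\in I$ and $\iota_{u+a}\in J$. So (\ref{int}) is at least $\delta\cdot\area\{0<h<\delta\}$.

The function $h$ is Lipschitz. It tends to $-\infty$ in the cusps of $J$ and to $+\infty$ in those of $I$. As $\Sigma$ is connected, we can thicken an arc to a smoothly embedded square $[0,1]^2\subset\Sigma$ with $h<0$ on its left side and $h>1$ on its right side. Let $M$ be a Lipschitz constant of $h$ in the coordinates of the square. On each horizontal segment, $h$ takes every value in $(0,1)$, so the set $\{0<h<\delta\}$ has length at least $\min(\delta,1)/M$ there. The area density has a positive lower bound on the square, so Fubini's theorem gives
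\[
\area\{0<h<\delta\}\ge c_I\min(\delta,1),
\]
where $c_I>0$ depends only on $u$ and $I$. There are finitely many sets $I$, and we take $c=n^{-4}\min_Ic_I$.
\end{proof}

In particular, $K$ is injective on $Z$. So $d'$ is unique up to scaling.

\subsection{Convergence of the flow}

The vector field $K^*-K(u)$ is continuous, is bounded by (\ref{curv}), and takes values in $Z$. By Peano's theorem, (\ref{flow}) has a $C^1$ solution $u(t)\in Z$ for all $t\ge0$. If $u$ and $\tilde u$ are two integral curves in $Z$, Lemma \ref{mono} gives
\[
\frac{d}{dt}|u-\tilde u|^2=-2\bigl(K(u)-K(\tilde u)\bigr)\cdot(u-\tilde u)\le0 .
\]
So the solution is unique.

Now take $\tilde u\equiv u^*$ and put $a(t)=u(t)-u^*$. Then $|a(t)|\le|a(0)|=|u^*|$. Let $c$ be the constant of Lemma \ref{mono} at $u^*$, and let $\lambda=c/\max(|u^*|,1)$. We obtain
\[
\frac{d}{dt}|a|^2\le-2c\,|a|\min(|a|,1)\le-2\lambda|a|^2,
\qquad\text{so}\qquad
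|u(t)-u^*|\le|u^*|\,e^{-\lambda t}.
\]

By Lemma \ref{near} and Theorem \ref{areas}(a), for large $t$ every Delaunay triangulation of $d(u(t))$ is one of the finitely many Delaunay triangulations of $d'$. The lengths of each of its edges $vv'$ in the two metrics have ratio
\[
e^{a_v(t)+a_{v'}(t)}=1+O(e^{-\lambda t}).
\]
So the metrics $d(u(t))$ converge to $d'$ exponentially fast, and their curvatures converge to $K^*$ at the same rate. This completes the proof of Theorem \ref{main}.\qed

\end{document}
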